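\documentclass[oneside, 12pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[english]{babel}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shA}{\mathscr{A}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shQ}{\mathscr{Q}}
\newcommand{\shY}{\mathscr{Y}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Proj}{\operatorname{Proj}}
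\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\ra}{\rightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title[Varieties of general type]{Automorphism group schemes of smooth varieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the automorphism group schemes of smooth projective varieties of general type, over any field, are precisely the finite group schemes. In particular, every finite-dimensional restricted Lie algebra is the algebra of global vector fields on such a variety. The proof combines simultaneous resolutions of double covers, Moret-Bailly families of abelian varieties, and blow-ups of graphs.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a field $k$ of characteristic $p\geq 0$, and let $X$ be a smooth projective variety of general type over $k$. By a theorem of Martin-Deschamps and Lewin-M\'en\'egaux \cite{MDLM}, the automorphism group scheme $\Aut_X$ is finite. It is \'etale if $p=0$ or if $X$ is a curve. In general it may be non-reduced: Lang \cite{Lang} and Russell \cite{Russell} constructed surfaces of general type on which the Lie algebra $H^0(X,\Theta_X)$ of global vector fields is non-zero. As Schr\"oer and Tziolas point out in the introduction of \cite{ST2}, little is known about the structure of these non-reduced group schemes.

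In this paper we settle the basic question in this direction: \emph{Which finite group schemes are automorphism group schemes of smooth projective varieties of general type?}

In dimension one the answer is known. Madden and Valentini \cite{MV} realized all finite groups over algebraically closed fields, and Bragg \cite{Bragg} realized all finite \'etale group schemes over arbitrary fields. In dimension two there are strong constraints. Over an algebraically closed field, the restricted Lie algebra of a surface of general type is one of $k^n$, $k^n\rtimes\mathfrak{gl}_1$ and $\mathfrak{sl}_2$, by \cite{ST1}. Moreover, it was recently shown in \cite{ST2} that $\mathfrak{sl}_2$ never occurs on a smooth surface of general type, although for $p\geq 3$ it does occur once rational double points are allowed. If no condition is put on the canonical sheaf, there are realization theorems in higher dimension: every connected algebraic group has the form $\Aut^0_X$ for a possibly singular projective variety \cite{BS}, and Florence \cite{Florence} obtained every linear algebraic group as the automorphism group scheme of a smooth projective variety.

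Our main result says that finiteness is the only constraint that persists in all dimensions:

\begin{maintheorem}
(See Thm.\ \ref{thm:main})
For every finite group scheme $G$ over a field $k$, there is a smooth projective variety $X$ of general type over $k$ with $\Aut_X\simeq G$.
\end{maintheorem}

For $p=0$ this is contained in Bragg's theorem, so our contribution is the case $p>0$. There $X$ may be chosen of any sufficiently large dimension, with generically free $G$-action. The field is allowed to be finite or imperfect, and $p=2$ is included.

It follows that every finite-dimensional restricted Lie algebra has the form $H^0(X,\Theta_X)$ with $X$ smooth and of general type. This applies, for instance, to $\mathfrak{sl}_n$, to the exceptional Lie algebras, and to the Jacobson--Witt algebras.

The proof has two independent parts. One of them turns a faithful action on a smooth variety $W$ of general type into a full automorphism group scheme. We let $G$ act diagonally on a power $Y$ of $W$, embed $Y/G$ into a hypersurface $M$ of large degree and dimension, and blow up the graph of $Y\ra M$ together with some constant sections. Cutting down automorphism groups by blowing up graphs, and controlling the result with Blanchard's Lemma, is a technique from \cite{Brion14} and \cite{BS}.

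The other part is to produce a faithful action in the first place. Here the difficulty is smoothness, because there is no Bertini theorem for divisors that are stable under an infinitesimal group scheme. Suppose that $G$ acts faithfully on a projective space $P$. Any family $\shY\ra\PP^N$ can be pulled back along an invariant map $P\ra\PP^N$, and the result carries a $G$-action. This is done in \cite{ST2} for Lefschetz pencils and Frobenius maps, and the singular fibers of the pencil give rise to the rational double points mentioned above. We therefore need a family with \emph{no singular fibers} whose relative canonical sheaf is big. We build it from the higher-dimensional Moret-Bailly families (\cite{MB}, \cite{RS}) and a threefold of general type that is smooth over an elliptic curve. Such threefolds do not exist in characteristic zero \cite{PS}. For $p>0$ we obtain them from explicit double covers.

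\medskip
Section \ref{sec:prel} contains notation and two lemmas on group scheme actions. In Section \ref{sec:main} we state the main result and reduce it to the existence of faithful actions. Section \ref{sec:rdp} gives a numerical criterion for simultaneous resolution of rational double points, which is applied to double covers in Section \ref{sec:covers}. The faithful actions are constructed in Section \ref{sec:faithful}, and this completes the proof.

\section{Preliminaries}
\label{sec:prel}

We work over a field $k$ with algebraic closure $k^\alg$. A \emph{variety} is a geometrically integral, separated scheme of finite type. A smooth projective variety $X$ is \emph{of general type} if $\omega_X$ is big. Bigness can be checked over $k^\alg$. It is preserved by external tensor products, by pull-back along generically finite surjections of projective varieties, and by adding effective divisors.

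For a projective variety $X$, the group scheme $\Aut_X$ is locally of finite type, with Lie algebra $H^0(X,\Theta_X)$, see \cite{MO}. Its formation commutes with field extensions. We write $\Aut^0_X$ for its neutral component. Given a morphism $\psi:X\ra M$ of projective varieties, the condition $\psi\circ\sigma=\psi$ defines a closed subgroup scheme $\Aut_{X/M}\subset\Aut_X$.

Let $H$ be a group scheme that is locally of finite type, and $G\subset H$ a closed subgroup scheme. To prove $G=H$ it suffices to check
\begin{equation}
\label{eq:criterion}
H^0\subset G\quadand G(k^\alg)=H(k^\alg),
\end{equation}
because over $k^\alg$ the translates of $H^0$ by rational points form an open covering of $H$.

We use \emph{Blanchard's Lemma} in the following form (\cite{Brion17}, Theorem 7.2.1 and Corollary 7.2.3). A morphism $f:X\ra V$ of projective varieties with $f_*\O_X=\O_V$ induces a unique homomorphism $\Aut^0_X\ra\Aut^0_V$ for which $f$ is equivariant. Moreover, $\Aut^0_{V\times V'}=\Aut^0_V\times\Aut^0_{V'}$ for all projective varieties $V$ and $V'$. The next consequence is well known, compare \cite{Martin}, Section 2.

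\begin{lemma}
\label{lem:blowup}
Suppose $k=k^\alg$. Let $V$ be a smooth projective variety, $\Gamma\subset V$ a smooth closed subscheme of codimension at least two, and $X=\Bl_\Gamma(V)$. Then $\Aut^0_X\ra\Aut^0_V$ has trivial kernel, and each connected component of $\Gamma$ is stable under $\Aut^0_X$.
\end{lemma}

\begin{proof}
The open set of $X$ on which $X\ra V$ is an isomorphism remains schematically dense after taking the product with any $k$-scheme. This gives the first assertion. Let $D\subset X$ be the exceptional divisor over a connected component $\Gamma'\subset\Gamma$. The fibers of $D\ra\Gamma'$ are projective spaces of positive dimension, on which $\O_D(D)$ has degree $-1$. Hence $H^0(D,\O_D(D))=0$, so $D$ is an isolated reduced point of the Hilbert scheme of $X$. The connected group scheme $\Aut^0_X$ must fix this point. Thus $D$ is stable, and so is its schematic image $\Gamma'$, by \cite{BS}, Lemma 1.1.
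\end{proof}

Suppose that a finite group scheme $G$ acts on a projective variety $Y$. Then the quotient $Q=Y/G$ is a projective variety, and its formation commutes with field extensions. The map $Y\ra Q$ is finite, and its fibers on $k^\alg$-points are the orbits of $G(k^\alg)$. If $G$ acts freely on a stable open set $U\subset Y$, then the action yields an isomorphism
\begin{equation}
\label{eq:torsor}
G\times U\simeq U\times_QU.
\end{equation}
For these facts see \cite{SGA3}, Expos\'e V, Th\'eor\`eme 4.1 and \cite{Mumford}, \S 12. An action is \emph{faithful} if its scheme-theoretic kernel is trivial, and \emph{generically free} if it is free on a dense stable open set.

\begin{lemma}
\label{lem:free}
Let $G$ be a finite group scheme acting faithfully on a variety $W$. Then the diagonal action on $W^r$ is generically free for some $r\geq 1$.
\end{lemma}

\begin{proof}
The stabilizers of the points of $W^r$ form a finite group scheme over $W^r$. By Nakayama's Lemma, the locus where they are trivial is a stable open set on which $G$ acts freely. To show that it is non-empty for some $r$, we may assume $k=k^\alg$. Let $K\subset G$ be the intersection of the stabilizers of all $w\in W(k)$. Since $W$ is reduced, the subschemes $K\times\{w\}$ form a schematically dense family in $K\times W$. So $K$ acts trivially on $W$, and therefore is trivial. As $G$ is noetherian, finitely many of these stabilizers already have trivial intersection.
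\end{proof}

\section{The main result and a reduction to faithful actions}
\label{sec:main}

Here is the precise form of our result:

\begin{theorem}
\label{thm:main}
A group scheme $G$ over a field $k$ is isomorphic to $\Aut_X$ for some smooth projective variety $X$ of general type if and only if $G$ is finite. If $p>0$, one may choose $X$ of any sufficiently large dimension, and with generically free $G$-action.
\end{theorem}

For $p>0$, each finite-dimensional restricted Lie algebra is the Lie algebra of a finite group scheme of height at most one (\cite{DG}, Chapter II, \S 7). Hence we obtain:

\begin{corollary}
\label{cor:lie}
Let $\lieg$ be a finite-dimensional restricted Lie algebra over a field of characteristic $p>0$. Then there is a smooth projective variety $X$ of general type with $H^0(X,\Theta_X)\simeq\lieg$ as restricted Lie algebras.
\end{corollary}

In Theorem \ref{thm:main}, finiteness is necessary by \cite{MDLM}. If $p=0$, a finite group scheme is \'etale, and it is the automorphism group scheme of a smooth projective curve by \cite{Bragg}. This curve necessarily has genus at least two. \emph{From now on we assume $p>0$.} In this section we prove the following reduction.

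\begin{proposition}
\label{prop:reduction}
Let $G$ be a finite group scheme acting faithfully on a smooth projective variety $W$ of general type. Then in each sufficiently large dimension there is a smooth projective variety $X$ of general type with a generically free $G$-action such that $G=\Aut_X$.
\end{proposition}

We first describe $G$ as a relative automorphism group scheme, then choose a rigidified hypersurface containing the quotient, and finally blow up a graph.

\medskip\noindent
{\bf Step 1.}
By Lemma \ref{lem:free} there are an integer $r\geq 1$ and a dense stable open set $U\subset W^r$ on which $G$ acts freely. Endow $Y=W^r\times W$ with the diagonal action, and set $Q=Y/G$. Then $Y$ is of general type, and $G$ acts freely on $U\times W$.

\begin{lemma}
\label{lem:relative}
We have $G=\Aut_{Y/Q}$.
\end{lemma}

\begin{proof}
We may assume $k=k^\alg$. Set $H=\Aut_{Y/Q}$, which contains $G$. If $\sigma\in H(k)$, then $\sigma(y)\in G(k)\cdot y$ for all $y\in Y(k)$. Since $Y$ is integral and $G(k)$ is finite, $\sigma$ coincides with some element of $G(k)$. Thus $H(k)=G(k)$. In particular $H^0$ has only one point, and stabilizes every open set of $Y$.

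By Blanchard's Lemma, a point $h$ of $H^0$ with values in any scheme is a pair $(h_1,h_2)$ of automorphisms of $W^r$ and $W$. Applying \eqref{eq:torsor} to $U\times W$, we get a morphism $\gamma:H^0\times U\times W\ra G$ with
$$
h_1(u)=\gamma(h,u,w)\cdot u\quadand h_2(w)=\gamma(h,u,w)\cdot w.
$$
The action on $U$ is free, so the first equation shows that $\gamma$ does not depend on $w$. The second equation then says that $h_2$ is the image of $\gamma(h,u)$ in $\Aut_W$. The action on $W$ is faithful, so $\gamma$ does not depend on $u$ either. Hence $h$ agrees with the point $\gamma(h)$ of $G$ on $U\times W$, and therefore on $Y$. This shows $H^0\subset G$, and we conclude with \eqref{eq:criterion}.
\end{proof}

\noindent
{\bf Step 2.}
Choose a closed embedding $Q\subset\PP^N$. Let $d$ be any integer with $d\geq\max(2N,\dim(Y)+2,3)$, and choose $c>d+2$ prime to $p$. Consider the smooth hypersurface $M\subset\PP^{d+1}$ over the prime field $\FF_p$ given by
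$$
\sum_{i=0}^N(x_i^c-y_i^c)+\sum_{j=1}^{d-2N}z_j^c=0.
$$
We identify $\PP^N$ with the linear subspace of $M$ defined by $x_i=y_i$ and $z_j=0$. The sheaf $\omega_M$ is ample. The group scheme $\Aut_M$ is finite and \'etale (\cite{Benoist}, Th\'eor\`eme 3.1), and the geometric Picard group of $M$ is generated by the hyperplane class (\cite{SGA2}, Expos\'e XII, Corollaire 3.7).

Let $M_0\subset M$ be the set of points that have trivial stabilizer in $\Aut_M$ and do not lie on a translate of $\PP^N$ by $\Aut_M$. This is a dense, $\Aut_M$-stable open set. By the Lang--Weil estimates \cite{LW}, it contains a closed point $\Sigma$ whose degree over $\FF_p$ is a prime number larger than the order of $\Aut_M$. From now on, $M$ and $\Sigma$ denote the base changes to $k$.

\begin{lemma}
\label{lem:rigid}
Suppose $k=k^\alg$, and let $z,z'\in\PP^N(k)$. If an automorphism $a$ of $M$ maps $\Sigma\cup\{z\}$ onto $\Sigma\cup\{z'\}$, then $a=\id$ and $z=z'$.
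\end{lemma}

\begin{proof}
We have $a(\Sigma)\subset M_0$ and $z'\notin M_0$, hence $a(\Sigma)=\Sigma$. The cyclic group generated by $a$ acts freely on $\Sigma$. Its order therefore divides the prime number $|\Sigma|$, and it is smaller than this prime. So $a=\id$, and then $z=z'$.
\end{proof}

\noindent
{\bf Step 3.}
Let $\psi$ be the composition $Y\ra Q\subset\PP^N\subset M$. Its graph $\Gamma_\psi\subset Y\times M$ is disjoint from $Y\times\Sigma$. We set
$$
\Gamma=\Gamma_\psi\cup(Y\times\Sigma)\quadand X=\Bl_\Gamma(Y\times M).
$$
The center is smooth of codimension $d$. So $X$ is a smooth projective variety of general type, of dimension $\dim(Y)+d$. Let $G$ act on $Y\times M$ through the first factor. This action stabilizes $\Gamma$, and it lifts to $X$ because blow-ups commute with flat base change. The lifted action is generically free, and gives an inclusion $G\subset\Aut_X$. It remains to show that this is an equality, and for this we assume $k=k^\alg$.

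The center $\Gamma$ is now a disjoint union of sections of $Y\times M\ra Y$. Hence the projection $f:X\ra Y$ is smooth, and its fiber $M_y$ over $y\in Y(k)$ is the blow-up of $M$ in the finite set $\Sigma\cup\{\psi(y)\}$.

\begin{lemma}
\label{lem:constant}
Every morphism $M_y\ra Y$ is constant.
\end{lemma}

\begin{proof}
Let $L$ be the pull-back of a very ample class on $Y$. Write $L=aH-\sum b_iD_i$, where $H$ comes from the hyperplane class of $M$ and the $D_i$ are the exceptional divisors. From $\dim(Y)<d-1$ we get $0=L^{d-1}\cdot H=a^{d-1}c$, so $a=0$. Intersecting $L$ with a line in $D_i$ gives $b_i\geq 0$. Since $L$ is effective, all $b_i$ vanish. Thus $L=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
We verify \eqref{eq:criterion} for $G\subset\Aut_X$. The group scheme $\Aut^0_M$ is trivial, so Lemma \ref{lem:blowup} gives an inclusion
$$
\Aut^0_X\subset\Aut^0_{Y\times M}=\Aut^0_Y,
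$$
whose image stabilizes $\Gamma_\psi$. An automorphism $h\times\id$ stabilizes this graph if and only if $\psi\circ h=\psi$. So $\Aut^0_X\subset\Aut_{Y/Q}=G$, by Lemma \ref{lem:relative}.

Now let $\sigma\in\Aut_X(k)$. By Lemma \ref{lem:constant}, both $f\circ\sigma$ and $f\circ\sigma^{-1}$ contract the fibers of $f$. Since $f_*\O_X=\O_Y$, the rigidity lemma yields an automorphism $\sigma'$ of $Y$ with $f\circ\sigma=\sigma'\circ f$. For each $y\in Y(k)$ we get an isomorphism $M_y\ra M_{\sigma'(y)}$. Both varieties have canonical model $M$. So this isomorphism descends to an automorphism $a_y$ of $M$, which maps the center $\Sigma\cup\{\psi(y)\}$ onto the center $\Sigma\cup\{\psi(\sigma'(y))\}$. Lemma \ref{lem:rigid} gives $a_y=\id$ and $\psi(\sigma'(y))=\psi(y)$. It follows that $\sigma$ is the lift of $\sigma'\times\id$, and that $\sigma'\in\Aut_{Y/Q}(k)=G(k)$.
\end{proof}

\section{Families of rational double points}
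\label{sec:rdp}

Simultaneous resolution of rational double points usually requires a ramified base change, and may destroy projectivity. We can afford neither. In this section we give a criterion ensuring that blowing up sections is enough.

Let $S$ be a surface over an algebraically closed field whose singularities are rational double points. The blow-up of a singular point again has only rational double points, and repeating this process leads to the minimal resolution (\cite{Lipman}, \cite{Artin}). We write $\delta(S)$ for the number of steps. It is the number of singular points of $S$, including the infinitely near ones, and does not depend on the order of the blow-ups. We need this number for the types $A_1$, $A_{n-1}$ and $D_{2n}^0$ of Artin's list \cite{Artin}, together with a rationality statement.

\begin{lemma}
\label{lem:count}
Let $K$ be a field of characteristic $p$. Consider a rational point on a surface over $K$ whose complete local ring is the quotient of $K[[u,v,z]]$ by one of the following equations:
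\begin{enumerate}
\item $z^2=uv$;
\item $z^2=\epsilon(u^n-v^2)$, where $p\neq 2$, $n\geq 2$, and $\epsilon\in K[[u,v]]$ is a unit;
\item $z^2=uv^2+u^nv$, where $p=2$ and $n\geq 2$.
\end{enumerate}
Then the surface becomes smooth above this point after respectively $1$, $\lfloor n/2\rfloor$ and $2n$ blow-ups, each centered at a non-smooth $K$-rational point.
\end{lemma}

\begin{proof}
Case (1) is clear. In case (2), the chart $v=uv_1$, $z=uz_1$ has equation $z_1^2=\epsilon(u^{n-2}-v_1^2)$. The origin of this chart is the only point of the exceptional curve that can be non-smooth. It is smooth for $n\leq 3$, and we conclude by induction.

In case (3), the charts $v=uv_1$, $z=uz_1$ and $u=vu_1$, $z=vz_2$ cover the exceptional curve. Their equations are
$$
z_1^2=uv_1^2+u^{n-1}v_1\quadand z_2^2=u_1v(1+u_1^{n-1}v^{n-2}).
$$
The only point of the exceptional curve outside the first chart is the origin of the second, which is of type (1). For $n=2$, the first chart contains two non-smooth points of type (1), given by $u=z_1=0$ and $v_1\in\{0,1\}$. So four blow-ups are needed in total. For $n\geq 3$ its only non-smooth point on the exceptional curve is the origin, which is of type (3) with exponent $n-1$. By induction the total is $2+2(n-1)$.
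\end{proof}

\begin{proposition}
\label{prop:resolution}
Suppose $k=k^\alg$. Let $B$ be a smooth connected curve with function field $K$, and let $V\ra B$ be flat and projective, where $V$ is an effective Cartier divisor in a smooth $B$-scheme $P$ of relative dimension three. Assume there is an integer $\delta\geq 0$ such that:
\begin{enumerate}
\item each closed fiber $V_b$ is an integral surface with at most rational double points, and $\delta(V_b)=\delta$;
\item the generic fiber becomes smooth after $\delta$ blow-ups centered at non-smooth $K$-rational points.
\end{enumerate}
Then there is a projective birational morphism $\pi:Z\ra V$ such that $Z\ra B$ is smooth with connected fibers, and $\omega_{Z/B}=\pi^*\omega_{V/B}$.
\end{proposition}

\begin{proof}
We use induction on $\delta$, the case $\delta=0$ being trivial. The closure of the first center in (2) is a section $S\subset V$. Let $I\subset\O_P$ be its ideal, and $\varphi$ a local equation for $V$. The class of $\varphi$ in the locally free $\O_S$-module $I/I^2$ vanishes at the generic point, hence $\varphi\in I^2$. So $S$ meets each closed fiber in a singular point. These points have multiplicity two, so the class of $\varphi$ in $I^2/I^3$ vanishes nowhere on $S$.

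On the smooth $B$-scheme $\Bl_S(P)$ we thus have $\varphi=\lambda^2\varphi'$, where $\lambda$ defines the exceptional divisor and $\varphi'$ does not vanish identically on any fiber of this divisor over $B$. It follows that $V'=\Bl_S(V)$ is the Cartier divisor $\varphi'=0$, that it is flat over $B$, and that each $V'_b$ is the blow-up of $V_b$ in a singular point. Since $S\subset P$ has codimension three, adjunction shows that $\omega_{V'/B}$ is the pull-back of $\omega_{V/B}$. Now $V'$ satisfies the assumptions with $\delta-1$ in place of $\delta$.
\end{proof}

\section{Computations with double covers}
\label{sec:covers}

In this section $k=\FF_p^\alg$. Our aim is the following auxiliary result.

\begin{proposition}
\label{prop:threefold}
For each elliptic curve $E$ there is a smooth projective threefold $Z$ with $\omega_Z$ nef and big, together with a smooth morphism $Z\ra E$.
\end{proposition}

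In all characteristics we write down a family of double covers whose relative dualizing sheaf is ample on the total space. The singular points of the fibers collide at finitely many places, and we check that $\delta$ does not jump there.

\begin{proof}[Proof for $p\neq 2$]
Choose a power $q$ of $p$ with $q\equiv 1$ modulo $4$, such that $E$ and its $2$-torsion points are defined over $\FF_q$. Then $m=(q+1)/2$ is odd and at least $3$. Let $o\in E$ be the origin, $\Phi:E\ra E$ the Frobenius endomorphism over $\FF_q$, and $x:E\ra\PP^1$ the quotient by the sign involution, defined over $\FF_q$. Thus $x^*\O(1)=\O(2o)$ and $x\circ\Phi=x^q$.

Write $(b,e,t)$ for the points of $E\times E\times\PP^1$, and consider the divisors
$$
R_1=\{t=x(b)\}\quadand R_2=\{t^q=x(e)\}.
$$
Their sum is the zero scheme of a section of $\shL^{\otimes 2}$, where $\shL=\O(o)\boxtimes\O(o)\boxtimes\O(m)$. Let $V$ be the resulting double cover, a Cartier divisor in the total space of $\shL$. We regard it as a flat family over $E$ via the coordinate $b$. The sheaf $\omega_{V/E}$ is the pull-back of $\O(o)\boxtimes\O(o)\boxtimes\O(m-2)$, hence ample.

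The divisor $R_1$ is smooth over $E$, and $R_2$ is smooth over $E$ except where $e$ is a ramification point of $x$. So the non-smooth locus of $V\ra E$ lies over the six sections
$$
S_\pm=\{e=\pm\Phi(b),\ t=x(b)\}\quadand T_a=\{e=a,\ t=x(a)\},\quad a\in E[2].
$$
We use the same names for the corresponding sections of $V$. In particular, the closed fibers of $V$ are normal and integral. If $b\notin E[2]$, the six sections meet the fiber in distinct points. If $b=a\in E[2]$, then $S_+$, $S_-$ and $T_a$ pass through one point, which we call \emph{special}, and there are no further coincidences. Away from the special points, the fibers have a singularity of type (1) of Lemma \ref{lem:count} along $S_\pm$, and one of type (2) with $n=q$ along $T_a$. This also holds for the generic fiber.

We first blow up a Weil divisor. On $\Delta=\{e=\Phi(b)\}\simeq E\times\PP^1$ we have $R_2|_\Delta=qR_1|_\Delta$, and
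$$
\shL|_\Delta\simeq\O((q+1)o)\boxtimes\O(m)\simeq\O(mR_1)|_\Delta.
$$
Hence the preimage of $\Delta$ in $V$ has two irreducible components. Let $D$ be one of them, and set $V_1=\Bl_D(V)$. The surface $D$ meets the non-smooth locus exactly in $S_+$, so it is Cartier elsewhere, and $V_1\ra V$ is an isomorphism outside $S_+$.

Near a point of $S_+$, choose the affine coordinate $t$ on $\PP^1$ over $\FF_q$ so that it is finite at this point, and put $\tau=t-x(b)$. Write $x(b)^q-x(e)=\ell\ell_-$, where $\ell$ and $\ell_-$ are local equations for the graphs of $\Phi$ and $-\Phi$ in $E\times E$. \'Etale locally, $V$ is given by $y^2=\tau(\tau^q+\ell\ell_-)$, and we may assume that $D$ is given by $\ell=y-\tau^m=0$. With $s=y-\tau^m$, the functions $s,\tau,\ell$ are coordinates relative to $E$, and the equation for $V$ reads
$$
s(s+2\tau^m)=\tau\ell\ell_-.
$$
So $V_1$ is a Cartier divisor in the blow-up of the ambient space along $s=\ell=0$, which is smooth over $E$. This center has codimension two and $V$ has multiplicity one along it. By adjunction, $\omega_{V_1/E}$ is the pull-back of $\omega_{V/E}$. The scheme $V_1$ is integral, hence flat over $E$. In each closed fiber the preimage of $S_+$ is a projective line, so the fibers remain integral.

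The charts $s=\ell u$ and $\ell=sv$ have equations
\begin{equation}
\label{eq:charts}
u(\ell u+2\tau^m)=\tau\ell_-\quadand s+2\tau^m=\tau v\ell_-,
\end{equation}
and the preimage of $S_+$ is given by $s=\ell=\tau=0$. Along this locus the second chart is smooth over $E$, as one sees by differentiating with respect to $s$. The same holds for the first chart wherever $\ell_-\neq 0$, by differentiating with respect to $\tau$. Thus only the special points remain to be examined.

Consider the special point over $a\in E[2]$. We may assume that $t$ vanishes at $x(a)$. Choose formal parameters at $a$ on the two factors $E$, again denoted by $b$ and $e$, such that $x$ is given by $b^2$ and $e^2$. After a change of sign we have $\Phi^*(e)=b^q$. Then we may take $\ell=b^q-e$ and $\ell_-=2b^q-\ell$, and the first equation in \eqref{eq:charts} becomes
$$
\ell(u^2+\tau)+2\tau(u\tau^{m-1}-b^q)=0.
$$
Along $\ell=\tau=0$ this is smooth over $E$ where $u\neq 0$. At $u=0$ we replace the coordinate $\tau$ by $w=u^2+\tau$. Since $m-1$ is even and $2m-1=q$, we have
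$$
2\tau(u\tau^{m-1}-b^q)\equiv-2u^2(u^q-b^q)\pmod w.
$$
Absorbing the multiple of $w$ into a new coordinate $\ell'$ in place of $\ell$, we arrive at
$$
w\ell'=2u^2(u-b)^q.
$$
On the closed fiber $b=0$ this is $w\ell'=2u^{q+2}$, which is of type (2) with $n=q+2$.

Now we count with Lemma \ref{lem:count}. A closed fiber of $V_1$ over $E\smallsetminus E[2]$ is singular along $S_-$ and the four $T_a$. A fiber over $E[2]$ has the singular point just found, and three more on the remaining $T_a$. The respective values of $\delta$ are
$$
1+4\cdot\frac{q-1}{2}=2q-1\quadand \frac{q+1}{2}+3\cdot\frac{q-1}{2}=2q-1.
$$
By the same lemma, the generic fiber becomes smooth after $2q-1$ blow-ups at non-smooth rational points. Proposition \ref{prop:resolution} yields a smooth projective morphism $Z\ra E$ with connected fibers. The sheaf $\omega_Z=\omega_{Z/E}$ is the pull-back of the ample sheaf $\omega_{V/E}$ under a birational morphism, hence nef and big.
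\end{proof}

In characteristic two we use inseparable double planes, on which two singularities of type $D_4$ merge into one of type $D_8$. This degeneration and its simultaneous resolution occur in Schr\"oer's family of supersingular K3 surfaces \cite{Schroeer}, on which the following construction is modeled.

\begin{proof}[Proof for $p=2$]
Let $B=\PP^1$ and $P=\Proj\Sym(\O_B\oplus\O_B\oplus\O_B(2))$. The three summands give homogeneous coordinates $x,y\in H^0(\O_P(1))$ and $w\in H^0(\O_P(1)\otimes\O_B(-2))$ on the fibers. The sheaf $\O_P(1)$ is globally generated and relatively ample, and $\omega_{P/B}=\O_P(-3)\otimes\O_B(2)$. Choose linear forms $a_1,a_2,a_3,b_1,b_2,b_3$ on $B$ such that the six forms $a_i+a_j$ and $b_i+b_j$ with $i<j$ are pairwise linearly independent. Set
$$
h=\prod_{i=1}^3(x+a_i^2w)\quadand g=\prod_{j=1}^3(y+b_j^2w).
$$
Let $V\ra P$ be the double cover defined by
$$
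z^2=w(xg^2+yh^2)
$$
in the total space of $\O_P(4)\otimes\O_B(-1)$. Then $\omega_{V/B}$ is the pull-back of $\O_P(1)\otimes\O_B(1)$, hence ample.

The non-smooth locus of $V\ra B$ is the locus where the relative differential of the right-hand side vanishes. Along $w=0$ this happens exactly at the zeros of $xg^2+yh^2$. There this form restricts to $xy(x^5+y^5)$, which has seven simple zeros. We thus find seven disjoint sections of singular points, of type (1) in Lemma \ref{lem:count}.

On the affine chart $w=1$ the differential is $g^2dx+h^2dy$, which vanishes exactly on the nine sections $x=a_i^2$, $y=b_j^2$. In particular, the closed fibers are normal and integral. Put $u=x+a_i^2$ and $v=y+b_j^2$. After adding $a_ig+b_jh$ to $z$, the equation becomes
$$
z^2=ug^2+vh^2.
$$
By our choice of the linear forms, on every fiber one of the polynomials $g,h$ has only simple roots, and the other has no triple root. By symmetry we may assume that $g=vg_1$ and $h=u^\nu h_1$ on the given fiber, where $\nu\in\{1,2\}$ and $g_1,h_1$ are units at the point $u=v=0$. The substitution $v=(h_1/g_1)^2v'$, $z=(h_1^2/g_1)z'$ transforms the equation into
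$$
z'^2=uv'^2+u^{2\nu}v'.
$$
This is of type (3) in Lemma \ref{lem:count}, and requires $4\nu$ blow-ups. Here $\nu$ is the number of the nine sections passing through the point. Consequently every closed fiber has $\delta=7+4\cdot 9=43$. The computation is valid over the function field of $B$ as well, so the generic fiber becomes smooth after $43$ blow-ups at non-smooth rational points.

Proposition \ref{prop:resolution} gives a smooth projective morphism $Z_0\ra B$ with connected fibers and with $\omega_{Z_0/B}$ nef and big. Choose a finite morphism $E\ra B$ and set $Z=Z_0\times_BE$. This is smooth over $E$, and $\omega_Z=\omega_{Z/E}$ is the pull-back of $\omega_{Z_0/B}$ along a finite surjection.
\end{proof}

\section{Construction of faithful actions}
\label{sec:faithful}

We now pass from families over an elliptic curve to families over projective spaces, and then finish the proof of Theorem \ref{thm:main}.

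\begin{proposition}
\label{prop:family}
For each $N\geq 1$ there is a smooth projective surjection $\shY\ra\PP^N$ over $\FF_p$ with the following property. Let $P$ be a smooth projective variety over a field $k$ of characteristic $p$, and $\varphi:P\ra\PP^N$ a morphism such that $\omega_P\otimes\varphi^*\O(1)$ is ample. Then $W=P\times_{\PP^N}\shY$ is a smooth projective variety over $k$, and $\omega_W$ is nef and big.
\end{proposition}

\begin{proof}
We first work over $\FF_p^\alg$, and recall the Moret-Bailly family over $\PP^N$ (\cite{MB}, \cite{RS}). Choose a supersingular elliptic curve $E'$ and set $E=E'/\alpha_p$. The isogeny from $A'=E'^{N+1}$ to $A=E^{N+1}$ has kernel $\alpha_p^{N+1}$. For a vector bundle $\mathscr{E}$, write $\alpha_p(\mathscr{E})$ for the Frobenius kernel of the vector group whose sheaf of sections is $\mathscr{E}$. The tautological sequence $0\ra\O(-1)\ra\O^{\oplus N+1}\ra\shQ\ra 0$ on $\PP^N$ gives an exact sequence of finite flat group schemes
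$$
0\longrightarrow\alpha_p(\O(-1))\longrightarrow\alpha_p^{N+1}\times\PP^N\longrightarrow\alpha_p(\shQ)\longrightarrow 0.
$$
The quotient $\shA=(A'\times\PP^N)/\alpha_p(\O(-1))$ is an abelian scheme over $\PP^N$, and $\shA\ra A\times\PP^N$ is a torsor under $\alpha_p(\shQ)$.

Take $Z\ra E$ from Proposition \ref{prop:threefold}, and form
$$
\shY_0=Z^{N+1}\times_A\shA.
$$
This is smooth over $\shA$, and therefore over $\PP^N$. On the other hand, the projection $\nu_0:\shY_0\ra Z^{N+1}\times\PP^N$ is a torsor under $\alpha_p(\shQ)$. In particular it is a finite universal homeomorphism, and $\shY_0$ is projective. Such a torsor embeds into the induced torsor under the vector group $\shQ$, as the zero scheme of a regular section of the Frobenius pull-back $\Fr^*\shQ$. By adjunction, its relative dualizing sheaf is the pull-back of $\det(\shQ)^{\otimes(p-1)}=\O(p-1)$. Thus
$$
\omega_{\shY_0/\PP^N}=\nu_0^*\bigl(\omega_{Z^{N+1}}\boxtimes\O(p-1)\bigr).
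$$

All these data are defined over some finite field $\FF_{p^r}$. Let $\shY$ be the Weil restriction of this model of $\shY_0$ along the finite \'etale map $\PP^N_{\FF_{p^r}}\ra\PP^N_{\FF_p}$. Over $\FF_p^\alg$ it becomes the fiber product over $\PP^N$ of the $r$ Galois conjugates of $\shY_0$. Hence $\shY\ra\PP^N$ is smooth, projective and surjective. Moreover, over $\FF_p^\alg$ there is a finite universal homeomorphism $\nu:\shY\ra Z'\times\PP^N$ with
$$
\omega_{\shY/\PP^N}=\nu^*\bigl(\omega_{Z'}\boxtimes\O(r(p-1))\bigr),
$$
where $Z'$ is a product of conjugates of $Z$.

Now $W$ is smooth and projective over $P$. Over $k^\alg$ it admits a finite universal homeomorphism onto $Z'\times P$, so $W$ is geometrically integral. The sheaf $\omega_W$ is the pull-back of
$$
\omega_{Z'}\boxtimes\bigl(\omega_P\otimes\varphi^*\O(r(p-1))\bigr).
$$
The first factor is nef and big, and the second is ample. The assertion follows.
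\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As explained in Section \ref{sec:main}, it remains to realize a finite group scheme $G$ over a field $k$ of characteristic $p>0$. Take the direct sum of the regular and the trivial representation of $G$, and let $P$ be the associated projective space. Then $G$ acts faithfully on $P$. Embed $P/G$ into some $\PP^N$ by a high power of an ample sheaf. The resulting morphism $\varphi:P\ra\PP^N$ is finite and $G$-invariant, and we may assume that $\omega_P\otimes\varphi^*\O(1)$ is ample.

By Proposition \ref{prop:family}, the fiber product $W=P\times_{\PP^N}\shY$ is a smooth projective variety of general type. Since $\varphi$ is invariant, $G$ acts on $W$ through the first factor. The projection $W\ra P$ is equivariant and faithfully flat, so this action is faithful. Proposition \ref{prop:reduction} now provides the desired varieties $X$.
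\end{proof}

\begin{remark}
The variety $W$ above has nef canonical sheaf. So in characteristic $p>0$ every finite group scheme acts faithfully on a smooth \emph{minimal} variety of general type. The variety $X$ with $\Aut_X=G$ is a blow-up, and hence is not minimal. Our argument does not decide whether one can have $\Aut_X=G$ with $\omega_X$ nef, or even ample, and we have not tried to minimize the dimension of $X$.
\end{remark}

\end{document}
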